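\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}^d}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\hb}{\widehat{b}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of periodic homogenization\\ for a degenerate semilinear elliptic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Pardoux and Sow for a semilinear Dirichlet problem whose periodic diffusion matrix may vanish on an open set. The proof rests on the chain rule and the maximum principle, applied with smooth approximate correctors obtained by averaging in time. It yields uniform convergence up to the boundary, for continuous boundary data.
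\end{abstract}

\section{Introduction}

Periodic homogenization replaces an equation whose coefficients vary on a small scale $\eps$ by an effective equation, in which that scale no longer appears. For linear second order equations the effective coefficients are averages against the invariant measure of a diffusion on the torus, see Freidlin \cite{Fr} and Bensoussan, Lions and Papanicolaou \cite{BLP}. Backward stochastic differential equations (BSDEs) carry this description over to semilinear equations, see for instance Pardoux \cite{P99}.

Hairer and Pardoux \cite{HP} showed that the linear theory survives when the diffusion matrix vanishes on an open set; further linear results are due to Sandri\'c and Valenti\'c \cite{SV}. In the setting of \cite{HP}, semilinear parabolic equations were homogenized by Sow, Rhodes and Pardoux \cite{SRP}. Pardoux and Sow \cite{PS} then treated the Dirichlet problem
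\begin{equation}\label{Peps}
\left\{
\begin{aligned}
L_\eps u^\eps(x)+f\Big(\frac x\eps,x,u^\eps(x),Du^\eps(x)\,\sigma\Big(\frac x\eps\Big)\Big)&=0, && x\in G,\\
u^\eps(x)&=g(x), && x\in\partial G,
\end{aligned}
\right.
\end{equation}
in a bounded domain $G\subset\R^d$. Here $\sigma,b,c$ are periodic, $a=\sigma\sigma^*$, and
\[
L_\eps=\frac12\sum_{i,j=1}^d a_{ij}\Big(\frac x\eps\Big)\partial_{ij}^2
+\sum_{i=1}^d\Big[\frac1\eps b_i\Big(\frac x\eps\Big)+c_i\Big(\frac x\eps\Big)\Big]\partial_i .
\]
They proved that $u^\eps$ converges pointwise to the solution $u$ of an effective problem. Their proof, the only earlier one that we know of, compares the BSDE for $u^\eps$ with a mollification of $u$. It uses $W^{2,p}$ regularity of $u$, Krylov's estimate, the joint convergence in law of the diffusion and its exit time, tightness in the $S$-topology, and an ergodic theorem adapted to that topology.

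Our purpose is to prove the theorem without any of these tools. From the linear theory we take only the invariant measure and the $\CC^1$ corrector $\hb$, which are needed to write the effective problem down. We compose a test function with the map $x\mapsto x+\eps\chi_\eps(x/\eps)$, where $\chi_\eps$ is a smooth approximation of $\hb$. The second derivatives of $\chi_\eps$ may be very large, but they enter only through the error in the Poisson equation, which is as small as we please. A second approximate corrector averages all the remaining terms at once, including the nonlinear one. The standard comparison principle for the effective equation then gives uniform convergence.

The strategy is not new. It is the perturbed test function method of Evans \cite{E}, which has a precursor for semigroups in Kurtz \cite{Ku}, combined with the half-relaxed limits of Barles and Perthame \cite{BP}. That approximate correctors suffice for degenerate equations is familiar from Alvarez and Bardi \cite{AB}. For viscosity methods with a drift of order $1/\eps$, under uniform ellipticity, see \cite{BDLS,BM}. The corrected variable $x+\eps\hb(x/\eps)$ is classical and is used in \cite{HP,PS}. The idea of smoothing $\hb$ comes from \cite[Lemma 3.2]{HP}, where it is done by convolution and a commutator estimate. Our contribution is to observe that these devices prove the whole theorem of \cite{PS}, and that a single identity, \eqref{average} below, supplies both correctors.

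Section \ref{s2} lists the hypotheses on the coefficients and constructs the correctors. Section \ref{s3} states the theorem and derives it from two propositions, which are proved in Section \ref{s4}.

\section{The diffusion on the torus}\label{s2}

Periodic functions have period one in each direction, and are identified with functions on $\T=\R^d/\mathbb Z^d$. Gradients are row vectors, $D\chi=(\partial_j\chi_i)$ for a vector field $\chi$, and $\|\cdot\|$ is the supremum norm. Let $B$ be a $d$-dimensional Brownian motion, and consider
\[
d\widetilde X^y_t=b(\widetilde X^y_t)\,dt+\sigma(\widetilde X^y_t)\,dB_t,\qquad \widetilde X^y_0=y\in\T .
\]
We write $J^y_t=D_y\widetilde X^y_t$ for the Jacobian of the flow, $P_t\psi(y)=\E\,\psi(\widetilde X^y_t)$ for the semigroup, and $L=\frac12\sum a_{ij}\partial^2_{ij}+\sum b_i\partial_i$ for its generator.

\subsection{Hypotheses and known facts}

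The hypothesis \textbf{(H1)} of \cite{PS} has five parts. The first three are the following.

\medskip\noindent
\textbf{(H1.1)} The coefficients $b,c:\T\to\R^d$ and $\sigma:\T\to\R^{d\times d}$ are smooth.

\medskip\noindent
\textbf{(H1.2)} The Lie algebra generated by the columns $\sigma_j$ of $\sigma$ has full rank on a nonempty connected open set $U\subset\T$. For some $t_0,\eps_0>0$ and all $\eps\in[0,\eps_0]$, the system
\[
\dot z=\Big(b+\eps c-\frac12\sum_j(D\sigma_j)\sigma_j\Big)(z)+\sigma(z)\zeta
\]
can be steered from any point of $\T$ into $U$ at time $t_0$ by a control $\zeta\in L^2(0,t_0;\R^d)$.

\medskip\noindent
\textbf{(H1.3)} Let $V$ be the set where the Lie algebra generated by $(b,1)$ and the $(\sigma_j,0)$ has rank $d+1$, and let $\tau_V^y$ be the time at which $\widetilde X^y$ first hits $V$. Then
\[
\inf_{t>0}\sup_{y\in\T}\E\big[\,|J_t^y|\,;\ \tau^y_V\ge t\,\big]<1 .
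\]

Under (H1.1) and (H1.2), $(P_t)$ has exactly one invariant probability measure $\mu$, see \cite[Section 2]{HP}. We write $\mu(h)=\int h\,d\mu$. The fourth hypothesis is

\medskip\noindent
\textbf{(H1.4)} $\mu(b)=0$.

\medskip\noindent
By \cite[Lemma 2.6]{HP}, under (H1.1)--(H1.4) the integral
\begin{equation}\label{bhat}
\hb=\int_0^\infty P_tb\,dt
\end{equation}
converges uniformly, and $\hb\in\CC^1(\T;\R^d)$. This allows one to define
\[
\Lambda=(I+D\hb)\,\sigma,\qquad q=(I+D\hb)\,c,\qquad A=\mu(\Lambda\Lambda^*),\qquad C=\mu(q),
\]
and to state the last hypothesis.

\medskip\noindent
\textbf{(H1.5)} The smallest eigenvalue $\alpha$ of $A$ is positive.

\medskip
Conditions (H1.2) and (H1.3) serve only to provide $\mu$ and $\hb$ as above. We also need two textbook consequences of (H1.1), which come from differentiating the flow and involve no ellipticity (see \cite{Kun}). If $\psi$ is smooth, then $P_t\psi(y)$ is smooth in $(t,y)$ and $\partial_tP_t\psi=LP_t\psi$. If $\psi\in\CC^1(\T)$, then $DP_t\psi(y)=\E[D\psi(\widetilde X_t^y)J_t^y]$, so that for some constant $\kappa$,
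\begin{equation}\label{flow}
\|P_t\psi\|_{\CC^1}\le\kappa\|\psi\|_{\CC^1},\qquad 0\le t\le1 .
\end{equation}

\subsection{Approximate solutions of the Poisson equation}

\begin{lemma}\label{corr}
Let $\delta>0$.
\begin{itemize}
\item[(i)] For every $h\in\CC(\T)$ there is $w\in\CC^\infty(\T)$ with $\|Lw+h-\mu(h)\|\le\delta$.
\item[(ii)] There is $\chi\in\CC^\infty(\T;\R^d)$ with $\|\chi-\hb\|_{\CC^1}\le\delta$ and $\|L\chi+b\|\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For smooth $\psi$ and $h$, the function $v_t=P_t\psi+\int_0^tP_sh\,ds$ is smooth and solves $\partial_tv=Lv+h$. Averaging this equation over $[0,T]$ gives
\begin{equation}\label{average}
Lw+h=\frac{v_T-\psi}{T},\qquad\text{where } w=\frac1T\int_0^Tv_t\,dt .
\end{equation}

(i) By density we may suppose that $h$ is smooth. Take $\psi=0$. The right hand side of \eqref{average} is then $T^{-1}\int_0^TP_sh\,ds$, which tends uniformly to $\mu(h)$ as $T\to\infty$. Indeed, if $T_n\to\infty$ and $y_n\in\T$, every weak limit point of the probability measures $T_n^{-1}\int_0^{T_n}\Prb(\widetilde X_s^{y_n}\in\cdot\,)\,ds$ is invariant, hence equal to $\mu$.

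(ii) Take $h=b$ and $T=1$, and call $\chi$ the resulting average. By \eqref{bhat} we have $\hb=P_t\hb+\int_0^tP_sb\,ds$, so $v_t-\hb=P_t(\psi-\hb)$. Therefore
\[
\chi-\hb=\int_0^1P_t(\psi-\hb)\,dt,\qquad L\chi+b=(P_1-I)(\psi-\hb).
\]
In view of \eqref{flow}, it suffices to choose a smooth $\psi$ close enough to $\hb$ in $\CC^1$.
\end{proof}

\section{Homogenization of the Dirichlet problem}\label{s3}

Let $G$ be a bounded domain with $\CC^2$ boundary, let $g\in\CC(\partial G)$, and let $f=f(y,x,r,z)$ be a continuous real function on $\R^d\times\R^d\times\R\times\R^d$. The hypothesis \textbf{(H2)} of \cite{PS} begins with three conditions on $f$, required for all values of the arguments.

\medskip\noindent
\textbf{(H2.1)} $f$ is periodic in $y$.

\medskip\noindent
\textbf{(H2.2)} For some constants $\gamma,K>0$,
\begin{gather*}
(r-r')\big(f(y,x,r,z)-f(y,x,r',z)\big)\le-\gamma(r-r')^2,\\
|f(y,x,r,z)-f(y,x,r,z')|\le K|z-z'|,\qquad |f(y,x,r,z)|\le K(1+|r|+|z|).
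\end{gather*}
\textbf{(H2.3)} For some continuous $\omega:\R_+\to\R_+$ with $\omega(0)=0$, which we may take nondecreasing,
\[
|f(y,x,r,z)-f(y,x',r,z)|\le\omega\big(|x-x'|(1+|z|)\big).
\]

The effective problem is
\begin{equation}\label{P0}
\overline Lu+\overline f(x,u,Du)=0\quad\text{in }G,\qquad u=g\quad\text{on }\partial G,
\end{equation}
where\footnote{The definition of $\overline f$ in \cite{PS} prints the product of $p$ and $\Lambda$ in the other order. The product used in the proof given there is $p\Lambda$, as here.}
\[
\overline L\varphi=\tfrac12\tr(A\,D^2\varphi)+D\varphi\,C,\qquad
\overline f(x,r,p)=\int_{\T}f\big(y,x,r,p\Lambda(y)\big)\,\mu(dy).
\]
For $\varphi\in\CC^2(\R^d)$ we abbreviate
\begin{align*}
F_\eps[\varphi](x,r)&=L_\eps\varphi(x)+f\big(x/\eps,x,r,D\varphi(x)\sigma(x/\eps)\big),\qquad\eps>0,\\
F_0[\varphi](x,r)&=\overline L\varphi(x)+\overline f\big(x,r,D\varphi(x)\big).
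\end{align*}
Since $a$ is degenerate, $u^\eps$ need not equal $g$ at every boundary point. The Dirichlet condition is therefore understood in the usual relaxed sense \cite{CIL,P98}.

\begin{definition}\label{visc}
A bounded upper semicontinuous function $v$ on $\Gb$ is a subsolution of \eqref{Peps} if, whenever $\varphi\in\CC^2(\R^d)$ and $v-\varphi$ has a local maximum relative to $\Gb$ at $x$,
\[
F_\eps[\varphi](x,v(x))\ge0\qquad\text{or}\qquad\big(x\in\partial G\ \text{ and }\ v(x)\le g(x)\big).
\]
Supersolutions are defined with lower semicontinuity, local minima, and both inequalities reversed. A viscosity solution is a continuous function which is a subsolution and a supersolution. For \eqref{P0}, replace $F_\eps$ by $F_0$.
\end{definition}

The rest of (H2) concerns the diffusion $X=X^{\eps,x}$ given by
\[
dX_t=(\eps^{-1}b+c)(X_t/\eps)\,dt+\sigma(X_t/\eps)\,dB_t,\qquad X_0=x,
\]
and its exit time $\tau=\tau^\eps_x=\inf\{t\ge0:X_t\notin\Gb\}$.

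\medskip\noindent
\textbf{(H2.4)} $\sup_{\eps>0,\,x\in\Gb}\E\,e^{\lambda\tau_x^\eps}<\infty$ for some nonzero $\lambda>K^2-2\gamma$.

\medskip\noindent
\textbf{(H2.5)} For each $\eps>0$, the points $x\in\partial G$ at which $\tau_x^\eps=0$ a.s.\ form a closed set.

\medskip\noindent
These two conditions are needed here only to produce a solution for fixed $\eps$. If (H2) holds and the exit times are a.s.\ finite, then the BSDE
\begin{equation}\label{bsde}
Y_{t\wedge\tau}=g(X_\tau)+\int_{t\wedge\tau}^\tau f(X_s/\eps,X_s,Y_s,Z_s)\,ds-\int_{t\wedge\tau}^\tau Z_s\,dB_s
\end{equation}
has a unique solution with $\E[\sup_{t\le\tau}e^{\lambda t}|Y_t|^2+\int_0^\tau e^{\lambda t}|Z_t|^2dt]<\infty$, and $x\mapsto Y_0^{\eps,x}$ is a viscosity solution of \eqref{Peps}; see \cite{DP} and \cite[Theorem 5.3]{P98}. This is how $u^\eps$ is introduced in \cite{PS}. The exit times are indeed finite for small $\eps$, by Remark \ref{exit}.

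The following statement contains \cite[Theorem 3.1]{PS}, where $g$ is of class $\CC^2$ and the convergence is pointwise in $G$.

\begin{theorem}\label{main}
Assume (H1) and (H2.1)--(H2.3). For each small $\eps>0$, let $u^\eps$ be any viscosity solution of \eqref{Peps}. Then \eqref{P0} has a unique viscosity solution $u$, it equals $g$ on $\partial G$, and
\[
\lim_{\eps\to0}\ \sup_{x\in\Gb}|u^\eps(x)-u(x)|=0 .
\]
In particular, under (H1) and (H2), this holds for $u^\eps(x)=Y_0^{\eps,x}$.
\end{theorem}

The proof uses two propositions, established in Section \ref{s4}. The first one contains all of the averaging.

\begin{proposition}\label{test}
Let $\varphi\in\CC^2(\R^d)$, $(x_0,r_0)\in\Gb\times\R$ and $\delta>0$. There are functions $\varphi_\eps\in\CC^2(\R^d)$ such that $\varphi_\eps\to\varphi$ uniformly on $\Gb$ and
\[
\limsup_{(\eps,x,r)\to(0^+,x_0,r_0)}\big|F_\eps[\varphi_\eps](x,r)-F_0[\varphi](x_0,r_0)\big|\le\delta .
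\]
\end{proposition}

The second one involves only the effective problem.

\begin{proposition}\label{comp}
Let $v_1$ be a subsolution and $v_2$ a supersolution of \eqref{P0}. Then $v_1\le g\le v_2$ on $\partial G$, and $v_1\le v_2$ on $\Gb$.
\end{proposition}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
\textsc{Step 1: a uniform bound.}
Put $M=\max(\|g\|,K/\gamma)$. Suppose that $u^\eps$ attains its maximum $r$ at $x$, and that $r>M$. Definition \ref{visc} with $\varphi=0$ and (H2.2) give
\[
0\le f(x/\eps,x,r,0)\le K-\gamma r<0,
\]
which is absurd. The minimum is treated in the same way, so $|u^\eps|\le M$. Hence the functions
\[
u^*(x)=\limsup_{\eps\to0,\ \Gb\ni x'\to x}u^\eps(x'),\qquad
u_*(x)=\liminf_{\eps\to0,\ \Gb\ni x'\to x}u^\eps(x')
\]
are bounded on $\Gb$. They are respectively upper and lower semicontinuous.

\medskip\noindent
\textsc{Step 2: $u^*$ is a subsolution and $u_*$ a supersolution of \eqref{P0}.}
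Let $u^*-\varphi$ have a local maximum at $x_0\in\Gb$, and put $r_0=u^*(x_0)$. If $x_0\in\partial G$ we may assume that $r_0>g(x_0)$. We must show that $F_0[\varphi](x_0,r_0)\ge0$. After adding $|x-x_0|^4$ to $\varphi$, we may also assume that $x_0$ is the only maximum point in a compact neighbourhood $Q$ of $x_0$ in $\Gb$.

Fix $\delta>0$ and take $\varphi_\eps$ from Proposition \ref{test}. Choose $\eps_n\to0$ and $x_n'\to x_0$ with $u^{\eps_n}(x_n')\to r_0$. Let $x_n$ maximize $u^{\eps_n}-\varphi_{\eps_n}$ over $Q$, and put $r_n=u^{\eps_n}(x_n)$. Passing to a subsequence, we have $(x_n,r_n)\to(\bar x,\bar r)$. Comparing the values at $x_n'$ and at $x_n$, we find
\[
r_0-\varphi(x_0)\le\bar r-\varphi(\bar x)\le u^*(\bar x)-\varphi(\bar x).
\]
This forces $\bar x=x_0$, and then $\bar r=r_0$. So for large $n$ the point $x_n$ is a local maximum relative to $\Gb$, and either $x_n\in G$ or $r_n>g(x_n)$. Consequently $F_{\eps_n}[\varphi_{\eps_n}](x_n,r_n)\ge0$. Proposition \ref{test} now gives $F_0[\varphi](x_0,r_0)\ge-\delta$, and $\delta$ is arbitrary. The argument for $u_*$ is symmetric.

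\medskip\noindent
\textsc{Step 3: conclusion.}
Proposition \ref{comp} gives $u^*\le u_*$, and the reverse inequality is obvious. Thus $u=u^*=u_*$ is a viscosity solution of \eqref{P0}. By the same proposition it is the only one, and it equals $g$ on $\partial G$. Finally, $u^{\eps_n}(x_n)\to u(x)$ whenever $\eps_n\to0$ and $x_n\to x$ in $\Gb$. As $\Gb$ is compact and $u$ is continuous, the convergence is uniform.
\end{proof}

\section{Proofs of Propositions \ref{test} and \ref{comp}}\label{s4}

\subsection{Proof of Proposition \ref{test}}

Let $\chi_\eps$ be given by Lemma \ref{corr}(ii) with accuracy $\eps^2$, and set
\[
\Phi_\eps(x)=x+\eps\chi_\eps(x/\eps).
\]
Write $y=x/\eps$. Uniformly in $x\in\R^d$, we have $\Phi_\eps(x)=x+O(\eps)$ and
\begin{equation}\label{Phi}
\begin{aligned}
D\Phi_\eps(x)\,\sigma(y)&=(I+D\chi_\eps(y))\,\sigma(y)=\Lambda(y)+O(\eps^2),\\
L_\eps\Phi_\eps(x)&=\eps^{-1}(L\chi_\eps+b)(y)+(I+D\chi_\eps(y))\,c(y)=q(y)+O(\eps).
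\end{aligned}
\end{equation}
Put $p=D\varphi(x_0)$ and $S=D^2\varphi(x_0)$. The function
\[
h(y)=\tfrac12\tr\big(\Lambda(y)\Lambda(y)^*S\big)+p\,q(y)+f\big(y,x_0,r_0,p\Lambda(y)\big)
\]
is continuous and periodic, and $\mu(h)=F_0[\varphi](x_0,r_0)$. Let $w$ be given by Lemma \ref{corr}(i) for this $h$ and for $\delta$. Note that $w$ does not depend on $\eps$. We define
\[
\varphi_\eps(x)=\varphi(\Phi_\eps(x))+\eps^2w(x/\eps).
\]
Clearly $\varphi_\eps\to\varphi$ uniformly on $\Gb$. By the chain rule,
\begin{align*}
D\varphi_\eps\,\sigma&=D\varphi(\Phi_\eps)\,D\Phi_\eps\,\sigma+\eps\,Dw\,\sigma,\\
L_\eps\varphi_\eps&=\tfrac12\tr\big((D\Phi_\eps\,\sigma)(D\Phi_\eps\,\sigma)^*D^2\varphi(\Phi_\eps)\big)
+D\varphi(\Phi_\eps)\,L_\eps\Phi_\eps+Lw+\eps\,Dw\,c,
\end{align*}
where $\sigma$, $c$, $Dw$ and $Lw$ are evaluated at $y$. Now let $(\eps,x,r)\to(0^+,x_0,r_0)$. Then $D\varphi(\Phi_\eps(x))\to p$ and $D^2\varphi(\Phi_\eps(x))\to S$. Using \eqref{Phi} and the uniform continuity of $f$ on compact subsets of $\T\times\R^d\times\R\times\R^d$, we obtain
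\[
F_\eps[\varphi_\eps](x,r)=(h+Lw)(x/\eps)+o(1).
\]
Since $\|h+Lw-\mu(h)\|\le\delta$, the proposition follows.\hfill$\Box$

\begin{remark}\label{exit}
When $\lambda<0$, (H2.4) does not imply that the terminal time in \eqref{bsde} is finite. For small $\eps$ this follows from \eqref{Phi}. Choose a row vector $p$ so large that $h=\frac12|p\Lambda|^2+pq$ has mean $\frac12pAp^*+pC\ge2$. Take $w$ from Lemma \ref{corr}(i) with $h+Lw\ge1$, and put $\psi_\eps=p\,\Phi_\eps+\eps^2w(\cdot/\eps)$. Then
\[
e^{-\psi_\eps}L_\eps e^{\psi_\eps}=L_\eps\psi_\eps+\tfrac12|D\psi_\eps\,\sigma|^2=(h+Lw)(x/\eps)+O(\eps).
\]
So for small $\eps$ the function $L_\eps e^{\psi_\eps}$ has a positive minimum on $\Gb$, and Dynkin's formula gives $\sup_{x\in\Gb}\E\,\tau^\eps_x<\infty$.
\end{remark}

\subsection{Proof of Proposition \ref{comp}}

Let $\ell\ge1$ be a bound for the operator norm of $\Lambda$. The function $\overline f$ is continuous. By (H2.2) and (H2.3), $r\mapsto\overline f(x,r,p)+\gamma r$ is nonincreasing, and
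\begin{equation}\label{fbar}
\begin{gathered}
|\overline f(x,r,p)|\le K(1+|r|+\ell|p|),\\
|\overline f(x,r,p)-\overline f(x',r,p)|\le\omega\big(\ell\,|x-x'|(1+|p|)\big).
\end{gathered}
\end{equation}

\noindent
\textsc{Step 1: the boundary.}
We use the classical exterior ball barrier; see \cite{BB} for general results on when a relaxed boundary condition is attained. Fix $x_0\in\partial G$ and a closed ball, of centre $\xi$ and radius $R>0$, which meets $\Gb$ only at $x_0$. For $k>0$ the function
\[
\beta(x)=e^{-kR^2}-e^{-k|x-\xi|^2}
\]
vanishes at $x_0$ and is positive elsewhere on $\Gb$. By (H1.5), on $\Gb$,
\[
\overline L\beta+K\ell|D\beta|\le k\,e^{-k|x-\xi|^2}\Big(-2k\alpha R^2+\tr A+2(|C|+K\ell)\,|x-\xi|\Big).
\]
Fix $k$ so large that the right hand side is at most some $-\theta<0$ on $\Gb$. For all large $N$, \eqref{fbar} then gives
\[
F_0[N\beta](x,v_1(x))\le-N\theta+K(1+\|v_1\|)<0,\qquad x\in\Gb .
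\]
By Definition \ref{visc}, a maximum point $x_N$ of $v_1-N\beta$ on $\Gb$ must therefore lie on $\partial G$ and satisfy $v_1(x_N)\le g(x_N)$. Hence
\[
v_1(x_0)\le v_1(x_N)-N\beta(x_N)\le g(x_N).
\]
The first inequality shows that $\beta(x_N)\le2\|v_1\|/N$, so $x_N\to x_0$. Letting $N\to\infty$, we get $v_1(x_0)\le g(x_0)$. Testing $v_2$ with $-N\beta$ gives $v_2(x_0)\ge g(x_0)$ in the same way.

\medskip\noindent
\textsc{Step 2: the interior.}
We use the following case of the basic comparison theorem for viscosity solutions \cite[Theorem 3.3]{CIL}. Let $H(x,r,p,S)$ be continuous and nonincreasing in the symmetric matrix $S$. Suppose that $H-\gamma r$ is nondecreasing in $r$ for some $\gamma>0$, and that for some function $\omega_1$ with $\omega_1(0^+)=0$,
\[
H(x',r,p,S')-H(x,r,p,S)\le\omega_1\big(|x-x'|(1+|p|)\big)\qquad\text{whenever } S\le S'.
\]
If an upper semicontinuous subsolution of $H=0$ in the bounded open set $G$ lies below a lower semicontinuous supersolution on $\partial G$, then it does so on $\Gb$.

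The properties of $\overline f$ listed above show that
\[
H(x,r,p,S)=-\tfrac12\tr(AS)-pC-\overline f(x,r,p)
\]
satisfies these conditions, with $\omega_1(s)=\omega(\ell s)$. By Step 1, we conclude that $v_1\le v_2$ on $\Gb$.\hfill$\Box$

\end{document}
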